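% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\pagewidth{6.5truein}
\pageheight{8.7truein}
\nologo
\NoRunningHeads
\define\osc{\operatorname{osc}}
\define\Int{\operatorname{int}}

\topmatter

\title Good manifolds and pluripolar sets \endtitle

\abstract
L\'arusson characterized the Oka property geometrically for the manifolds
he called good, and asked whether every complex manifold, or at least every
domain in Euclidean space, is good.  We show that the answer is no.  If a
Stein manifold maps onto a domain with Liouville fibres, then the domain is
locally pseudoconvex up to a pluripolar set.  Thus the complement of a ball
in $\Bbb C^n$, $n\geq 2$, is Oka but not good, and there are compact
manifolds that are not good.  This also answers a question of Campana and
Winkelmann.  In the other direction, the complement of a closed complete
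pluripolar set in a Stein manifold carries a bundle with fibre $\Bbb C^N$
and Stein total space, so L\'arusson's characterization extends to it.  A
domain in a good manifold that is the interior of its closure is good if
and only if it is locally pseudoconvex.
\endabstract

\endtopmatter

\document

\subhead Introduction \endsubhead
L\'arusson called a complex manifold {\it good} if it is the image of a
Stein manifold by a {\it good map}, an acyclic map with a suitable Oka
property.  He proved that a good manifold is Oka if and only if it is the
image of an elliptic Stein manifold by a good map \cite{L1, Theorem 4}.
Stein manifolds are good and, by the Jouanolou Trick, so are
quasi-projective manifolds.  He asked whether all manifolds are good, or at
least all domains in Euclidean space.  If all manifolds were, his
characterization would hold without any hypothesis.  The question is raised
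again in \cite{L2} and \cite{F2}.  Campana and Winkelmann asked whether
every manifold is the image of a Stein manifold by a holomorphic map with
fibres $\Bbb C^N$ \cite{CW, Question 3.3}.

We answer these questions in the negative and investigate how far the
characterization does extend.  We first prove that if a Stein manifold maps
onto a domain and almost all the fibres are Liouville, then the domain is a
locally pseudoconvex domain with a pluripolar set removed (Theorem 1).
Hence the characterization is false for the complement of a ball, and some
compact manifolds are not good (Theorem 2).  We then develop a
transcendental Jouanolou Trick, which removes an arbitrary closed complete
pluripolar set from a Stein manifold (Theorem 3).  Together, these results
extend the characterization to a new class of manifolds and determine its
exact range among domains that are the interior of their closure
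(Theorem 4).  For other domains, what remains is the gap between pluripolar
and complete pluripolar sets, which we discuss at the end.

\subhead Good manifolds \endsubhead
An {\it Oka map} is a holomorphic Serre fibration that has the parametric
Oka property with interpolation.  It is a submersion with Oka fibres, and
the class of Oka maps is closed under composition and pullback; see
\cite{F2}.  Following \cite{L2}, we take a good map to be an acyclic Oka
map.  This includes holomorphic fibre bundles with fibre $\Bbb C^N$ and all
the classes of good maps allowed in \cite{L1}; see \cite{F1}.  The Oka
property passes up and down a good map, and a Stein manifold is Oka if and
only if it is elliptic, so L\'arusson's characterization holds with this
definition.

A manifold is {\it Liouville} if every plurisubharmonic function on it that
is bounded above is constant.  A connected Oka manifold is Liouville, since
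any two of its points lie on an entire curve.  So the fibres of a good map
are Liouville.

Recent work has settled several neighbouring questions.  Oka manifolds are
elliptic if they are projective \cite{FL} or, more generally, weakly
1-complete with a positive line bundle \cite{KM}.  The holomorphic
cofibrations in L\'arusson's model structure are classified in \cite{GKW}.
Closest in form to Theorem 1 are two results saying that a domain
$X=\Int\overline X$ in a Stein manifold is Stein if it has a complete
K\"ahler metric (Diederich and Pflug \cite{DP}) or if it is elliptic
(Kusakabe \cite{K3}).  Our hypothesis and method are different.  To our
knowledge, no manifold was previously known not to be good.

Domains are connected, and pluripolar means locally pluripolar.  We use the
standard results of pluripotential theory \cite{BT, Kl} freely.

\subhead Two inequalities \endsubhead
The first inequality is a variant of one due to B\l ocki \cite{Bl}.  Note
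that $g$ need not be plurisubharmonic.  The second is a standard inequality
of Caccioppoli type.

\proclaim{Lemma 1}  Let $\Omega$ be a smoothly bounded, relatively compact
open subset of a $d$-dimensional complex manifold.  Let $u$, $g$, and $T$ be
smooth on $\overline\Omega$, where $u\leq 0$ is plurisubharmonic and vanishes
on $\partial\Omega$, $g$ is a real function, and $T$ is a closed positive
$(d-1,d-1)$-form.  For every integer $p\geq 1$,
$$\int_\Omega(-u)^p\,dd^cg\wedge T\leq
p\,(\osc g)\int_\Omega(-u)^{p-1}dd^cu\wedge T.$$
\endproclaim

\demo{Proof}  We may assume that $0\leq g\leq c=\osc g$.  If $p\geq 2$, then
by Stokes' theorem the left-hand side equals
$$\int_\Omega g\,dd^c(-u)^p\wedge T\leq
cp(p-1)\int_\Omega(-u)^{p-2}du\wedge d^cu\wedge T
=cp\int_\Omega(-u)^{p-1}dd^cu\wedge T.$$
If $p=1$, it equals $\int_{\partial\Omega}g\,d^cu\wedge T-\int_\Omega
g\,dd^cu\wedge T$.  Since $d^cu\wedge T\geq 0$ on $\partial\Omega$, this is at
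most $c\int_{\partial\Omega}d^cu\wedge T=c\int_\Omega dd^cu\wedge T$.
\qed\enddemo

\proclaim{Lemma 2}  Let $w<0$ be plurisubharmonic on an open set
$V\subset\Bbb C^n$ and let $\lambda=-\log(-w)$.  Let $T$ be a smooth closed
positive $(n-1,n-1)$-form and $\chi$ a smooth real function on $V$ whose
supports have compact intersection.  Then
$$\int\chi^2dd^c\lambda\wedge T\leq 4\int d\chi\wedge d^c\chi\wedge T.$$
\endproclaim

\demo{Proof}  By regularization, we may assume that $w$ is smooth.  Then
$d\lambda\wedge d^c\lambda\leq dd^c\lambda$.  Call the left-hand integral $I$
and the right-hand one $J$.  By Stokes' theorem and the Cauchy--Schwarz
inequality, $I=-2\int\chi\,d\chi\wedge d^c\lambda\wedge T\leq 2\sqrt{IJ}$.
\qed\enddemo

\subhead Maps with Liouville fibres \endsubhead
Until Theorem 1, $X$ is a domain in an $n$-dimensional complex manifold $M$,
and $\pi:S\to X$ is a surjective holomorphic map from a Stein manifold,
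almost all of whose fibres are Liouville.  (By Sard's theorem, almost all
fibres are smooth.)  Let $\hat X$ be the set of points of $M$ that have a
neighbourhood $V$ with $V\setminus X$ pluripolar.  Then $\hat X$ is a domain
containing $X$, and $\hat X\setminus X$ is pluripolar.  We shall prove that
$\hat X$ is locally pseudoconvex.

Let $S_0$ be the set of points at which $\pi$ is a submersion and let
$X_0=\pi(S_0)$.  The critical values of $\pi$ lie in countably many local
submanifolds of dimension less than $n$, so $\hat X\setminus X_0$ is a closed
pluripolar subset of $\hat X$, and $X_0$ is connected.  Almost all fibres are
connected, so distinct components of $S$ meet $S_0$ in sets with disjoint
open images.  Hence only one component meets $S_0$.  We discard the others,
which does not change $X_0$.  Now $S$ has a dimension $d=n+N$, and
$S\setminus S_0$ is a nowhere dense analytic set.

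The Liouville property will be used in the following form.
\roster
\item"{($*$)}"  If $V\subset M$ is open and $U<0$ is plurisubharmonic on
$\pi^{-1}(V)$, then there is a plurisubharmonic function $w<0$ on
$V\cap\hat X$ with $U=w\circ\pi$ on $S_0\cap\pi^{-1}(V)$.
\endroster
Indeed, the pullbacks of $U$ by two local holomorphic sections of $\pi$ agree
almost everywhere, and hence everywhere.  This defines $w$ on $V\cap X_0$.
Being bounded above, $w$ extends across the closed pluripolar set
$\hat X\setminus X_0$, and it remains negative by the maximum principle.

Suppose from now on that $\hat X$ is not locally pseudoconvex.  Then
$n\geq 2$, and there is a coordinate polydisc that is not contained in
$\hat X$, although a Hartogs figure in it is \cite{FG, Chapter II}.  That is,
in coordinates $(x_1,y)\in\Bbb D\times\Bbb D^{n-1}$, the complement of
$\hat X$ contains a point $p$, but no point with $|x_1|$ close to $1$ or $y$
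close to $0$.  After a linear change of $y$, we write $y=(x_2,x'')$, where
$x_2=1$ and $x''=0$ at $p$.  For $r_1<1<r_2$ close to $1$ and small
$\epsilon>0$, the domain
$$B=\{|x_1|<r_1,\ \epsilon<|x_2|<r_2,\ |x''|<\epsilon\}$$
contains $p$ and is relatively compact in the polydisc, and every point of
$\partial B\setminus\hat X$ has $|x_2|=r_2$ or $|x''|=\epsilon$.  Let
$$\phi=\log|x_2|+C|x''|^2.$$
(If $n=2$, there is no $x''$.)  This is a smooth plurisubharmonic function
near $\overline B$ with $(dd^c\phi)^{n-1}=0$ and $\phi(p)=0$.  For $C$ large,
there is $\eta>0$ with $\phi>\eta$ on $\partial B\setminus\hat X$.

Put $E=B\setminus\hat X$.  Then $E\cap\{\phi\leq\eta\}$ is compact in $B$.
Also, $E\cap\{\phi<\eta\}$ is not pluripolar, for otherwise $p$ would lie in
$\hat X$.

\subhead Test functions in the base \endsubhead
Let $\Cal U$ be the set of continuous plurisubharmonic functions $\psi$ on
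$B$ such that $\phi\leq\psi\leq\phi+1$ and $\psi=\phi$ on a neighbourhood of
$E$.  Let $v$ be the upper regularization of $\sup\Cal U$.  Since $\Cal U$ is
closed under maxima, Choquet's lemma gives an increasing sequence $(v_j)$ in
$\Cal U$ that converges to $v$ almost everywhere.  The function $\phi+1$ is
maximal, so $\Cal U$ is also closed under balayage in balls that are
relatively compact in $B\setminus E$.  Therefore
$$(dd^cv)^n=0\quad\text{on }B\setminus E.\tag 1$$

We claim that $(dd^cv)^n\neq 0$.  Negligible sets are pluripolar, so there is
a point $q\in E$ with $v(q)=\phi(q)<\eta$.  As $B$ is hyperconvex, there is a
continuous function $\rho$ on $\overline B$ that is negative and
plurisubharmonic in $B$ and zero on $\partial B$.  For $c$ large,
$\eta+c\rho<\phi$ on $E$.  For small $t>0$, it follows that
$$\max\{\phi,\ (1-t)\phi+t(\eta+c\rho)\}\in\Cal U.$$
Hence $\liminf(v-(1-t)\phi-t\eta)\geq 0$ at $\partial B$.  If $(dd^cv)^n$
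vanished, the comparison principle would give $v\geq(1-t)\phi+t\eta$ on $B$,
which is false at $q$.

We may therefore fix a Stein open set $B'\Subset B$ and a smooth real
function $\chi$ with compact support in $B'$ such that
$\int\chi^2(dd^cv)^n>1$.

Now let $0<\delta<1$.  The constants $C_1$ and $C_2$ below will not depend on
$\delta$.  By the Bedford--Taylor theorem on increasing sequences,
$$\int\chi^2(dd^cv_j)^n\to\int\chi^2(dd^cv)^n,\qquad
\int\chi^2(v-v_j)(dd^cv_j)^n\to 0.$$
So for some $j$, the measure $\chi^2(dd^cv_j)^n$ has mass greater than $1$ on
the open set $\{v_j>v-\delta\}$.  Let $a$ be the convolution of $v_j$ with a
radial smoothing kernel, and put
$$\alpha=dd^ca,\qquad G=\{x\in B':a(x)>v(x)-\delta\}.$$
The set $G$ is open.  If the kernel has small enough support, then
$v_j\leq a\leq v_j+\delta$ on $B'$, and $a-\phi$ is constant near $E\cap B'$.
Using the lower semicontinuity of mass on open sets under weak convergence,
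we may thus assume that
$$\phi\leq a\leq v+\delta,\qquad\alpha^{n-1}=0\text{ near }E\cap B',\qquad
\int_G\chi^2\alpha^n>1.\tag 2$$
By the Chern--Levine--Nirenberg inequality,
$$\int d\chi\wedge d^c\chi\wedge\alpha^{n-1}\leq C_1.\tag 3$$

\subhead A Monge--Amp\`ere equation in the total space \endsubhead
Let $S'=\pi^{-1}(B')$, which is Stein.  We use the same notation for
functions and forms on $B'$ and for their pullbacks to $S'$.

The measure $\alpha^n$ is smooth and vanishes near $E$, and
$\hat X\setminus X_0$ is a null set.  By (2) and Vitali's covering theorem,
there are finitely many disjoint balls $V_i$ in the open set
$\{x\in G\cap X_0:\alpha^n(x)>0\}$ such that
$\sum\int_{V_i}\chi^2\alpha^n>1$, and such that over each $V_i$ there is an
open subset $V_i\times\Bbb D^N$ of $S'$ on which $\pi$ is the projection.
Choose a smooth function $f$ with compact support in $\bigcup V_i$ such that
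$$0\leq f\leq\chi^2,\qquad\int f\alpha^n=1.$$
Choose a smooth nonnegative $(N,N)$-form $\beta$ with compact support in
$\Bbb D^N$ and integral $1$ (if $N=0$, take $\beta=1$).  Then
$\mu_0=f\alpha^n\wedge\beta$, defined on the sets $V_i\times\Bbb D^N$ and
extended by zero, is a smooth probability measure on $S'$.  Let
$\mu\geq\mu_0$ be a smooth, strictly positive volume form on $S'$ of total
mass at most $2$.

Exhaust $S'$ by smoothly bounded sublevel sets $\Omega_k$ of a smooth strictly
plurisubharmonic exhaustion, all containing the support of $\mu_0$.  There is
a strictly plurisubharmonic function $u_k$, smooth on $\overline\Omega_k$,
such that
$$(dd^cu_k)^d=\mu\quad\text{in }\Omega_k,\qquad
u_k=0\quad\text{on }\partial\Omega_k.$$
This is the theorem of Caffarelli, Kohn, Nirenberg, and Spruck \cite{CKNS},
in the form for manifolds given in \cite{GL, Theorem 1.1}; a large multiple
of the defining function is a subsolution.  We shall obtain incompatible
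bounds for
$$I_k=\int_{\Omega_k\cap\pi^{-1}(G)}(-u_k)^n(dd^cu_k)^N\wedge\alpha^n.$$

The upper bound comes from the fact that $\pi$ omits $E$.  Let
$\tilde v=\max\{a,v-\delta\}$ on $B'$.  Then $\tilde v=a$ on $G$, and
$|\tilde v-v|\leq\delta$ by (2).  The oscillations of $v$ and $\tilde v$ are
at most $L=\osc_B\phi+3$.  Let $v^\epsilon$ and $\tilde v^\epsilon$ be their
standard regularizations.  Put $\Theta=(-u_k)^n(dd^cu_k)^N$ on $\Omega_k$ and
$\Theta=0$ elsewhere; this form is continuous with compact support.  We have
$$(dd^c\tilde v^\epsilon)^n-(dd^cv^\epsilon)^n=
\sum_{j=0}^{n-1}dd^c(\tilde v^\epsilon-v^\epsilon)\wedge
(dd^c\tilde v^\epsilon)^j\wedge(dd^cv^\epsilon)^{n-1-j}.$$
Apply Lemma 1 to each term $n$ times, first with
$g=\tilde v^\epsilon-v^\epsilon$ and then with $g$ equal to
$\tilde v^\epsilon$ or $v^\epsilon$.  This gives
$$\int\Theta\wedge(dd^c\tilde v^\epsilon)^n-\int\Theta\wedge(dd^cv^\epsilon)^n
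\leq n\cdot n!\cdot 2\delta L^{n-1}\int_{\Omega_k}(dd^cu_k)^d\leq C_2\delta.$$
The current $(dd^c(v\circ\pi))^n$ vanishes on $S'\cap S_0$ by (1).  It has no
mass on the analytic set $S'\setminus S_0$, because $v$ is bounded.  So by the
Bedford--Taylor theorem on decreasing sequences, the second integral on the
left tends to $0$ as $\epsilon\to 0$.  The lower limit of the first is at
least $I_k$, because $\tilde v=a$ on $G$.  Hence
$$I_k\leq C_2\delta\qquad\text{for all }k.\tag 4$$

\subhead Liouville fibres imply pseudoconvexity \endsubhead
For the lower bound, we combine the Monge--Amp\`ere equation with a pointwise
inequality, in the manner of Xiao \cite{X} and Popovici \cite{P}.  At a point
of $V_i\times\Bbb D^N$, define $h_k>0$ by
$$dd^cu_k\wedge\alpha^{n-1}\wedge\beta_0=h_k\,\alpha^n\wedge\beta_0,$$
where $\beta_0$ is the standard volume form on $\Bbb D^N$.  Choose linear
coordinates in the base in which $\alpha$ is given by the identity matrix at
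this point.  Let $H$ be the matrix of $dd^cu_k$, with diagonal blocks $H'$ and
$H''$ for the base and the fibre.  Then $h_k=\operatorname{tr}H'/n$.  By
Fischer's determinant inequality and the inequality of the means,
$\det H\leq\det H'\det H''\leq h_k^n\det H''$.  In terms of forms,
$$\mu_0\leq(dd^cu_k)^d\leq\binom dn h_k^n\,(dd^cu_k)^N\wedge\alpha^n.$$
Put $q_k=h_k/(-u_k)$.  Since $\mu_0$ is a probability measure supported over
$G$, Jensen's inequality gives
$$\binom dn I_k\geq\int q_k^{-n}\mu_0\geq\Big(\int q_k\,\mu_0\Big)^{-n}.\tag 5$$
Moreover, with $\lambda_k=-\log(-u_k)$, we have
$dd^cu_k/(-u_k)\leq dd^c\lambda_k$, so
$$\int q_k\,\mu_0\leq\int f\,dd^c\lambda_k\wedge\alpha^{n-1}\wedge\beta.\tag 6$$

Now we let $k\to\infty$.  Fix a closed coordinate ball in each component of
$S'$.  On that component, let $\tau_k>0$ be the constant for which the maximum
of $u_k/\tau_k$ over the ball is $-1$; it is defined for large $k$.  By the
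compactness theorem for plurisubharmonic functions, after passing to a
subsequence, $u_k/\tau_k$ converges in $L^1_{\text{loc}}(S')$ to a
plurisubharmonic function $U$, which is negative by the maximum principle.  By
Hartogs' lemma, the functions $u_k/\tau_k$ are eventually bounded above by a
negative constant on each compact set.  Hence
$\lambda_k+\log\tau_k\to-\log(-U)$ in $L^1_{\text{loc}}(S')$.

By ($*$), $U=w\circ\pi$ on $S'\cap S_0$, where $w<0$ is plurisubharmonic on
$B'\setminus E$.  With $\lambda=-\log(-w)$, the right-hand side of (6)
therefore converges to
$$\int_{B'\setminus E}f\,dd^c\lambda\wedge\alpha^{n-1}\leq
\int_{B'\setminus E}\chi^2dd^c\lambda\wedge\alpha^{n-1}\leq 4C_1.$$
The last step uses (3) and Lemma 2.  The lemma applies on $B'\setminus E$
because $\alpha^{n-1}$ vanishes near $E$.  From (4), (5), and (6), we conclude
that
$$(4C_1)^{-n}\leq\binom dn C_2\,\delta.$$
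For small $\delta$ this is absurd, and our first result is established.

\proclaim{Theorem 1}  Let $X$ be a domain in a complex manifold $M$.  Suppose
there is a surjective holomorphic map from a Stein manifold onto $X$, almost
all of whose fibres are Liouville.  Then there is a locally pseudoconvex
domain $\hat X$ in $M$ such that $X\subset\hat X$ and $\hat X\setminus X$ is
pluripolar.  In particular, if $X=\Int\overline X$, then $X$ is locally
pseudoconvex.
\endproclaim

The last statement holds because pluripolar sets have no interior, so
$\hat X\subset\Int\overline X$.

\subhead Manifolds that are not good \endsubhead
In \cite{F2}, the map from a Stein manifold onto a good manifold is not
required to be acyclic.  Our examples rule out this weaker property as well.

\proclaim{Theorem 2}  Let $X$ be the complement of a closed ball in
$\Bbb C^n$, $n\geq 2$, or the twistor space of a compact oriented hyperbolic
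$4$-manifold, as described below.  Then $X$ is not the image of a Stein
manifold by an Oka map, nor by a holomorphic map with Liouville fibres.  In
particular, $X$ is not good.
\endproclaim

\demo{Proof}  Consider a surjective Oka map from a Stein manifold onto a
simply connected manifold.  By the homotopy exact sequence, its restriction to
a component of the source is surjective with connected fibres, and these are
Liouville.  So for the complement of the ball, both statements follow from
Theorem 1.

Let
$$W=\{[z:w]\in\Bbb P(\Bbb C^2\oplus\Bbb C^2):|z|>|w|\}.$$
Identify $\Bbb C^2$ with the quaternions.  Then $W$ is a $\Bbb P_1$-bundle
over the quaternionic unit disc, which is hyperbolic $4$-space, so $W$ is
simply connected.  The group $Sp(1,1)$ acts holomorphically and transitively
on $W$ with compact stabilizers.  It has torsion-free cocompact lattices
$\Gamma$ \cite{Bo}, and the twistor spaces we mean are the compact threefolds
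$X=W/\Gamma$.

The domain $W$ is the interior of its closure in $\Bbb P_3$.  In the chart
$z_0=1$, it is the Hartogs domain $|w|^2<1+|z_1|^2$, which is not
pseudoconvex, since $-\log(1+|z_1|^2)$ is not subharmonic.  Given a
holomorphic map from a Stein manifold $S$ onto $X$, the pullback
$S\times_XW$ is a covering space of $S$ and hence Stein.  It maps onto $W$
with the same fibres, and by an Oka map if the given map is Oka.  Now apply
Theorem 1 and the first paragraph to $W$.
\qed\enddemo

The complement of a ball is Oka by Kusakabe's theorem
\cite{K2, Corollary 1.3}.  So the goodness hypothesis cannot be deleted from
L\'arusson's characterization, even for domains in $\Bbb C^2$.  Also, the
question of Campana and Winkelmann has a negative answer.  Submanifolds of
good manifolds are good, so products with projective spaces give compact
manifolds of every dimension at least $3$ that are not good.

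Our compact examples are Oka too, if we draw on two recent preprints, which
are not needed elsewhere in this paper.  The domain $|w|^2<1+|z_1|^2$ is shown
to be Oka in \cite{GKW, Section 2.2}, by means of \cite{ADGWX}.  Two
Zariski-open copies of it cover $W$, so $W$ is Oka by Kusakabe's localization
theorem \cite{K1, Theorem 1.4}, and hence so is $W/\Gamma$.

\subhead A transcendental Jouanolou Trick \endsubhead
We turn to the positive direction.  A closed set is {\it complete pluripolar}
if it is locally the set where a plurisubharmonic function equals $-\infty$.
Let $A\subset\Bbb C^n$ be such a set and let $X=\Bbb C^n\setminus A$.  By a
theorem of Col\c toiu \cite{C}, $A=\{\psi=-\infty\}$ for a plurisubharmonic
function $\psi$ on $\Bbb C^n$ that is continuous on $X$.

If $A$ is the zero set of a holomorphic map $g$, then the equation
$g(x)\cdot y=1$ defines an affine bundle over $X$ with Stein total space.
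(The dot is the bilinear product.)  We shall imitate this, using a sequence of
maps $g$ that are merely very small on $A$.  It is essential that they all
have the same number of components, namely $r=n+1$.

\proclaim{Lemma 3}  Let $D$ be a closed ball in $\Bbb C^n$, let
$Q\subset D\setminus A$ be compact, and let $m>0$.  For arbitrarily large
$\Lambda$, there is a holomorphic map $g:\Bbb C^n\to\Bbb C^r$ such that
$$|g|\leq\Lambda\text{ on }D,\qquad|g|\geq\Lambda^{-1}\text{ on }Q,\qquad
|g|\leq\Lambda^{-m}\text{ on }A\cap D.$$
\endproclaim

\demo{Proof}  Let $b=3n+2$.  Scale $\psi$ so that $\psi>-1$ on $Q$ and
$\psi<1$ on a closed ball $D'$ containing $D$ in its interior.  By
Bremermann's theorem \cite{Br}, the continuous plurisubharmonic function
$\max\{\psi,-bm-2\}$ is a uniform limit on $D'$ of functions
$\frac1k\log\max_i|f_i|$, each formed from finitely many entire functions
$f_i$.  Fix a close approximation and raise the $f_i$ to a high power.  We
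obtain, for arbitrarily large $\lambda$, a fixed number of entire functions
$f_i$ such that $\max|f_i|$ is at most $\lambda$ on $D'$, at least
$\lambda^{-1}$ on $Q$, and at most $\lambda^{-bm-1}$ on $A\cap D$.

Let $g_l=\sum_ic_{li}f_i$ for $l=1,\dots,r$, where the $c_{li}$ are
independent and uniformly distributed in the unit disc.  For large $\lambda$,
both $g$ and $dg$ are bounded by $\lambda^2$ on $D$, and
$|g|\leq\lambda^{-bm}$ on $A\cap D$.  At a given point of $Q$, the probability
that $|g|\leq2\lambda^{-b}$ is at most $(2\lambda^{1-b})^{2r}$.  The set $Q$
has a $\lambda^{-b-2}$-dense subset with $O(\lambda^{2n(b+2)})$ points, and
$2n(b+2)<2r(b-1)$.  So for large $\lambda$, some choice of the $c_{li}$ makes
$|g|>2\lambda^{-b}$ on this subset, and then $|g|\geq\lambda^{-b}$ on $Q$.
Take $\Lambda=\lambda^b$.
\qed\enddemo

We work in $Z=\Bbb C^n\times\Bbb C^r\times\Bbb C^r$ with coordinates
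$(x,s,t)$.  All automorphisms will preserve $x$.  Write $Z_U$ for the part of
$Z$ over a set $U\subset\Bbb C^n$, and $\Bbb B_R$ for the closed ball of radius
$R$ in $\Bbb C^r$.  Call a compact subset of $Z$ a {\it box} if some
automorphism of $Z$ maps it onto $L\times\Bbb B_R$, where $L$ is a polynomially
convex compact subset of $\Bbb C^n\times\Bbb C^r$ lying over $X$.  Boxes are
polynomially convex and lie over $X$.

\proclaim{Lemma 4}  Let $K$ be a box and let $\eta>0$.  Let $U_1,\dots,U_l$ be
open balls with closures in $X$, and let $P_i\subset Z_{\overline U_i}$ be
compact.  Then there are a box $K'$ with $K\subset\Int K'$ and automorphisms
$\Phi_i$, defined over neighbourhoods of $\overline U_i$, such that
$\Phi_i(P_i)\subset\Int K'$ and such that $\Phi_i$ and $\Phi_i^{-1}$ move the
points of $K\cap Z_{\overline U_i}$ by less than $\eta$.
\endproclaim

\demo{Proof}  Conjugating by an automorphism only changes the required value
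of $\eta$, and we may enlarge $K$.  So assume that $K=L\times\Bbb B_R$, with
$R$ so large that $L\subset\Bbb C^n\times\Bbb B_R$ and
$P_i\subset\overline U_i\times\Bbb B_R\times\Bbb B_R$.  Choose a bounded
pseudoconvex neighbourhood $V$ of $L$ whose closure lies over $X$, and balls
$U_i'$ with $U_i\Subset U_i'\Subset X$.  Let $Q$ be the union of the
projection of $\overline V$ and the sets $\overline{U_i'}$, and let $D$ be a
closed ball with $Q\subset\Int D$.  Take $g$ and $\Lambda$ from Lemma 3, for an
exponent $m$ to be specified.  All estimates below hold for large $\Lambda$.

By Skoda's division theorem \cite{S, Th\'eor\`eme 1}, there is a holomorphic
map $\sigma_0:V\to\Bbb C^r$ with
$$g\cdot\sigma_0=1,\qquad\int_V|\sigma_0|^2|g|^{-4n}\leq 2\int_V|g|^{-4n-2}.$$
So $\|\sigma_0\|_{L^2(V)}\leq\Lambda^{c_1}$, where $c_1=4n+2$.  Likewise, there
are holomorphic maps $e_i:U_i'\to\Bbb C^r$ with $g\cdot e_i=1$ and
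$|e_i|\leq\Lambda^{c_1}$ on $\overline U_i$.

There are constants $C>1$ and $\theta<1$, depending only on $L$, $V$, $D$, and
$R$, such that for each $k\geq 1$, some polynomial map $\sigma$ satisfies
$$|\sigma-\sigma_0|\leq C\theta^k\|\sigma_0\|_{L^2(V)}\text{ on }L,\qquad
|\sigma|\leq C^k\|\sigma_0\|_{L^2(V)}\text{ on }D\times\Bbb B_R.$$
This is the usual proof of the Oka--Weil theorem: embed a polynomial
polyhedron between $L$ and $V$ into a polydisc, extend $\sigma_0$ with bounds
by the open mapping theorem, and truncate the Taylor series at degree $k$.
Taking $k$ proportional to $\log\Lambda$, we obtain $\sigma$ with
$$|1-g\cdot\sigma|\leq\Lambda^{-c_1-3}\text{ on }L,\qquad
|\sigma|\leq\Lambda^{c_2}\text{ on }D\times\Bbb B_R.$$
The exponent $c_2>0$ does not depend on $m$, so we may take $m=c_1+c_2+3$.

The set
$$L'=\{(x,y)\in D\times\Bbb C^r:|y|\leq\Lambda^{m-1},\
|g(x)\cdot y-1|\leq\tfrac12\}$$
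is compact and polynomially convex.  It lies over $X$, because
$|g(x)\cdot y|\leq\Lambda^{-1}$ when $x\in A\cap D$ and
$|y|\leq\Lambda^{m-1}$.  Define an automorphism $H$ of $Z$ and a box $K'$ by
$$H(x,s,t)=(x,\ \sigma(x,s)+\Lambda^{-2}t,\ s),\qquad
K'=H^{-1}(L'\times\Bbb B_{R+1}).$$
On $K$, the middle component $y$ of $H$ satisfies $|y|\leq\Lambda^{c_2}+1$ and
$|g\cdot y-1|\leq\Lambda^{-c_1-3}+R/\Lambda$.  So $K\subset\Int K'$.

Finally, let
$$\Phi_i(x,s,t)=\big(x,\ s,\ t+\Lambda^2(1-g(x)\cdot\sigma(x,s))\,e_i(x)\big).$$
This shear and its inverse move the points of $K\cap Z_{\overline U_i}$ by at
most $\Lambda^{-1}$.  The middle component of $H\circ\Phi_i$ is
$y=\sigma+(1-g\cdot\sigma)e_i+\Lambda^{-2}t$.  On $P_i$, it satisfies
$$|g\cdot y-1|=\Lambda^{-2}|g\cdot t|\leq R/\Lambda,\qquad
|y|\leq\Lambda^{c_2}+(1+\Lambda^{c_2+1})\Lambda^{c_1}+1<\Lambda^{m-1}.$$
So $\Phi_i(P_i)\subset\Int K'$.
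\qed\enddemo

We now pass to a limit, as in the familiar constructions of Fatou--Bieberbach
domains \cite{DE} and of families of them \cite{FW}.  Cover $X$ by open balls
$U_1,U_2,\dots$ with closures in $X$, and let
$P_{ij}=\overline U_i\times\Bbb B_j\times\Bbb B_j$.  Starting from any box
$K_0$, we construct boxes $K_j$ and, for $1\leq i\leq j$, automorphisms
$\Psi_{ij}$ over neighbourhoods of $\overline U_i$, such that
$$K_{j-1}\subset\Int K_j,\qquad\Psi_{ij}(P_{ij})\subset\Int K_j.$$
To go from $j$ to $j+1$, set $\Psi_{j+1,j}=\text{id}$ and apply Lemma 4 to
$K_j$ and the sets $\Psi_{ij}(P_{i,j+1})$, $i\leq j+1$.  Let $K_{j+1}=K'$ and
$\Psi_{i,j+1}=\Phi_i\circ\Psi_{ij}$.  We take $\eta$ so small that for all
$i\leq k\leq j$,
$$\alignat2
|\Psi_{i,j+1}-\Psi_{ij}|&<2^{-j-1}\min\{1,
\operatorname{dist}(\Psi_{ik}(P_{ik}),Z\setminus K_k)\}&&\quad\text{on }P_{ij},\\
|\Psi_{i,j+1}^{-1}-\Psi_{ij}^{-1}|&<2^{-j}
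&&\quad\text{on }K_j\cap Z_{\overline U_i}.
\endalignat$$

The union $S=\bigcup K_j$ is an open subset of $Z_X$.  It is Stein, since it
is exhausted by polynomially convex compact sets.  As $j\to\infty$, the first
estimate shows that $\Psi_{ij}$ converges locally uniformly on $Z_{U_i}$.  It
also shows that the limit maps $P_{ik}\cap Z_{U_i}$ into $K_k$, and so takes
values in $S$.  The second estimate shows that $\Psi_{ij}^{-1}$ converges
locally uniformly on $S\cap Z_{U_i}$.  The two limits are inverse to each
other, so $S\cap Z_{U_i}$ is biholomorphic to $U_i\times\Bbb C^{2r}$ over
$U_i$.  Thus $S\to X$ is a holomorphic fibre bundle.

A connected Stein manifold $M$ embeds as a closed submanifold of some
$\Bbb C^n$.  A closed complete pluripolar subset of $M$ is then complete
pluripolar in $\Bbb C^n$: locally, extend a function defining it by a
retraction onto $M$, and take the maximum with $\log|F|$, where $F$ defines
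$M$.  The part of $S$ over $M$ is a closed submanifold of $S$, so we have the
following.

\proclaim{Theorem 3}  Let $A$ be a closed complete pluripolar subset of a
connected Stein manifold $M$.  Then $M\setminus A$ is the base of a
holomorphic fibre bundle with fibre $\Bbb C^N$ and Stein total space.  If
$M=\Bbb C^n$, the total space may be taken to be an open subset of
$\Bbb C^n\times\Bbb C^{2n+2}$.
\endproclaim

For instance, every closed countable subset of $\Bbb C^n$ is complete
pluripolar.  If such a set is compact with infinitely many accumulation
points and $n\geq 3$, then its complement is Oka but not elliptic
\cite{K2, Corollary 1.5}.  By Theorem 3, it is nevertheless the base of a
$\Bbb C^N$-bundle whose total space is elliptic and Stein.

\subhead The range of the characterization \endsubhead
Here is what our results say about L\'arusson's theorem.  The manifold $M$ may
be, for example, any Stein or quasi-projective manifold.

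\proclaim{Theorem 4}  Let $X$ be a domain in a good manifold $M$.
\roster
\item"{(a)}"  If $X=Y\setminus A$, where $Y$ is a locally pseudoconvex domain
in $M$ and $A$ is a closed complete pluripolar subset of $Y$, then $X$ is
good.  Hence $X$ is Oka if and only if it is the image of an elliptic Stein
manifold by a good map.
\item"{(b)}"  If $X$ is good, then $X=Y\setminus A$, where $Y$ is a locally
pseudoconvex domain in $M$ and $A$ is a closed pluripolar subset of $Y$.
\item"{(c)}"  Suppose $X=\Int\overline X$.  Then $X$ is good if and only if it
is locally pseudoconvex.  It is the image of an elliptic Stein manifold by a
good map if and only if it is Oka and locally pseudoconvex.
\endroster
\endproclaim

\demo{Proof}  Let $\pi:S\to M$ be a good map with $S$ Stein.  In (a),
$\pi^{-1}(Y)$ is a locally pseudoconvex domain in $S$, so it is Stein by the
Docquier--Grauert theorem.  As $\pi$ is a submersion, $\pi^{-1}(A)$ is closed
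and complete pluripolar in $\pi^{-1}(Y)$.  Theorem 3 gives a good map from a
Stein manifold onto $\pi^{-1}(X)$, and its composition with $\pi$ is a good map
onto $X$.  Part (b) follows from Theorem 1, and (c) follows from (a) and the
last statement of Theorem 1.
\qed\enddemo

In model-theoretic terms, a domain $X=\Int\overline X$ in a Stein manifold has
a cofibrant model represented by a manifold only if it is Stein, that is,
already cofibrant.  This strengthens the converse Oka Principle
\cite{L1, Theorem 6} for such domains.

\subhead Remarks \endsubhead
Theorem 4 falls short of describing all good domains, and neither (a) nor (b)
can be reversed.  A closed ball in $\Bbb C^2\times\{0\}$ is pluripolar in
$\Bbb C^3$, but its complement is not good, since by Theorem 2 it has a
submanifold that is not.

On the other hand, $A=\{0\}\times\overline{\Bbb D}$ is not complete pluripolar
in $\Bbb C^2$, yet its complement is good.  To see this, take a proper
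holomorphic map $g$ from $\{w\in\Bbb C:|w|>1\}$ into some $\Bbb C^k$, and a
holomorphic map $F$ on $\Bbb C\times\Bbb C^k$ whose components generate the
ideal sheaf of the graph of $g$.  Glue the trivial $\Bbb C^k$-bundles over
$\{z\neq 0\}$ and $\{|w|>1\}$, with fibre coordinates $s$ and $t$, by
$s=g(w)+zt$.  Then $(z,w,s,F(w,s)/z)$ is a holomorphic map on the total space.
It is injective and proper: near the graph, $s-g(w)$ is a holomorphic matrix
times $F$, so $t$ is the same matrix times $F/z$.  Hence the total space is
Stein.

We have not decided whether the complement of every closed pluripolar set in
$\Bbb C^2$ is good, or whether every compact K\"ahler manifold is.  Nor do our
results settle the related question from \cite{L1} of whether every manifold
has a weakly final map from a Stein manifold.

\Refs
\widestnumber\key{ADGWX}

\ref\key ADGWX \by S. An, Y.-H. Du, B. Guo, P.-C. Wang, and S.-Y. Xie
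\paper Local characterizations of Oka manifolds
\paperinfo arXiv:2610.10475 \endref

\ref\key BT \by E. Bedford and B. A. Taylor
\paper A new capacity for plurisubharmonic functions
\jour Acta Math. \vol 149 \yr 1982 \pages 1--40 \endref

\ref\key Bl \by Z. B\l ocki
\paper Estimates for the complex Monge--Amp\`ere operator
\jour Bull. Polish Acad. Sci. Math. \vol 41 \yr 1993 \pages 151--157 \endref

\ref\key Bo \by A. Borel
\paper Compact Clifford--Klein forms of symmetric spaces
\jour Topology \vol 2 \yr 1963 \pages 111--122 \endref

\ref\key Br \by H. J. Bremermann
\paper On the conjecture of the equivalence of the plurisubharmonic functions
and the Hartogs functions
\jour Math. Ann. \vol 131 \yr 1956 \pages 76--86 \endref

\ref\key CKNS \by L. Caffarelli, J. J. Kohn, L. Nirenberg, and J. Spruck
\paper The Dirichlet problem for nonlinear second-order elliptic equations II
\jour Comm. Pure Appl. Math. \vol 38 \yr 1985 \pages 209--252 \endref

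\ref\key CW \by F. Campana and J. Winkelmann
\paper On h-principle and specialness for complex projective manifolds
\paperinfo arXiv:1210.7369 \endref

\ref\key C \by M. Col\c toiu
\paper Complete locally pluripolar sets
\jour J. Reine Angew. Math. \vol 412 \yr 1990 \pages 108--112 \endref

\ref\key DP \by K. Diederich and P. Pflug
\paper \"Uber Gebiete mit vollst\"andiger K\"ahlermetrik
\jour Math. Ann. \vol 257 \yr 1981 \pages 191--198 \endref

\ref\key DE \by P. G. Dixon and J. Esterle
\paper Michael's problem and the Poincar\'e--Fatou--Bieberbach phenomenon
\jour Bull. Amer. Math. Soc. \vol 15 \yr 1986 \pages 127--187 \endref

\ref\key F1 \by F. Forstneri\v c \paper Oka maps
\jour C. R. Math. Acad. Sci. Paris \vol 348 \yr 2010 \pages 145--148 \endref

\ref\key F2 \bysame \paper Oka manifolds: From Oka to Stein and back
\paperinfo with an appendix by F. L\'arusson
\jour Ann. Fac. Sci. Toulouse Math. \vol 22 \yr 2013 \pages 747--809 \endref

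\ref\key FL \by F. Forstneri\v c and F. L\'arusson
\paper Every projective Oka manifold is elliptic
\paperinfo arXiv:2502.20028 \endref

\ref\key FW \by F. Forstneri\v c and E. F. Wold
\paper Holomorphic families of Fatou--Bieberbach domains and applications to
Oka manifolds \jour Math. Res. Lett. \vol 27 \yr 2020 \pages 1697--1706 \endref

\ref\key FG \by K. Fritzsche and H. Grauert
\book From holomorphic functions to complex manifolds
\publ Springer \yr 2002 \endref

\ref\key GL \by B. Guan and Q. Li
\paper Complex Monge--Amp\`ere equations and totally real submanifolds
\jour Adv. Math. \vol 225 \yr 2010 \pages 1185--1223 \endref

\ref\key GKW \by B. Guo, Y. Kusakabe, and P.-C. Wang
\paper Oka realizations, fundamental groups, and holomorphic cofibrations
\paperinfo arXiv:2610.17044 \endref

\ref\key Kl \by M. Klimek \book Pluripotential theory
\publ Oxford University Press \yr 1991 \endref

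\ref\key K1 \by Y. Kusakabe
\paper Elliptic characterization and localization of Oka manifolds
\jour Indiana Univ. Math. J. \vol 70 \yr 2021 \pages 1039--1054 \endref

\ref\key K2 \bysame
\paper Oka properties of complements of holomorphically convex sets
\jour Ann. of Math. \vol 199 \yr 2024 \pages 899--917 \endref

\ref\key K3 \bysame
\paper Every Gromov elliptic domain is meromorphically pseudoconvex
\paperinfo arXiv:2610.20574 \endref

\ref\key KM \by Y. Kusakabe and S. Matsumura
\paper Atiyah classes and ellipticity of Oka manifolds
\paperinfo arXiv:2610.12175 \endref

\ref\key L1 \by F. L\'arusson \paper Mapping cylinders and the Oka Principle
\jour Indiana Univ. Math. J. \vol 54 \yr 2005 \pages 1145--1159 \endref

\ref\key L2 \bysame
\paper Applications of a parametric Oka principle for liftings
\paperinfo arXiv:0901.4388 \endref

\ref\key P \by D. Popovici
\paper Sufficient bigness criterion for differences of two nef classes
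\jour Math. Ann. \vol 364 \yr 2016 \pages 649--655 \endref

\ref\key S \by H. Skoda
\paper Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une
alg\`ebre de fonctions holomorphes avec poids
\jour Ann. Sci. \'Ecole Norm. Sup. \vol 5 \yr 1972 \pages 545--579 \endref

\ref\key X \by J. Xiao
\paper Weak transcendental holomorphic Morse inequalities on compact K\"ahler
manifolds \jour Ann. Inst. Fourier \vol 65 \yr 2015 \pages 1367--1379 \endref

\endRefs

\enddocument
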